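\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title{The homogeneous phases of Toom's model\\ at all noise levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the translation invariant stationary laws of Toom's North-East-Center majority automaton with one-sided errors, for every positive error probability. They are the mixtures of the all-$0$ state and the upper invariant law, and every translation invariant initial law approaches the set of these mixtures. We also prove that the final density is continuous up to the critical probability, both for this model and for directed triangular bootstrap percolation. Both results extend to the analogous rules in any dimension. The proofs are non-perturbative and use neither contours nor duality. In an appendix we prove the stability half of a conjecture of Swart, Szab\'o and Toninelli on majority voting in a random direction.
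\end{abstract}
\noindent\textbf{MSC2020:} Primary 60K35; Secondary 82C20, 82C26
\\
\textbf{Keywords:} Toom rule, bootstrap percolation, invariant measure, intermediate phase, continuity

\section{Introduction}
The North-East-Center (NEC) majority rule \cite{VPP} is the standard example of a cellular automaton whose memory survives noise, as follows from the stability theorem of Toom \cite{Toom}. Its static counterpart is subcritical bootstrap percolation, for which sparse random initial sets fail to invade the lattice \cite{BBPS,BBMS}. Hartarsky \cite{H22} related the two settings. Hartarsky and Szab\'o \cite{HS} then treated both by means of Toom contours, in the form given by Swart, Szab\'o and Toninelli \cite{SST}.

These methods describe one phase at very low noise. For the NEC rule the contours of \cite{HS} reach error probabilities of $2.8\cdot10^{-6}$, and a later bound reported in \cite{SST} is $1/12000$, whereas simulations place the threshold near $0.053$ \cite{SST}. Finer results, such as the decay of correlations \cite{MP}, are also perturbative. It is natural to ask what happens in the rest of the non-ergodic regime. How many phases are there? Can the density jump before the threshold is reached? For oriented percolation and the contact process the answers are classical consequences of additivity and duality (see \cite{Harris,Durrett,Liggett}). Toom's rule is not additive. Moreover, its mean-field approximation $\rho\mapsto(1-p)(3\rho^2-2\rho^3)$ has an intermediate fixed point for all $p<1/9$.

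We prove that on the lattice there is no intermediate homogeneous phase at any noise level. We are not aware of an earlier result of this kind for Toom's model. The idea is to follow clusters of errors backwards in time. A third phase would contain clusters with an infinite past. Finite ones are excluded by a counting argument, since they can merge but never split. An infinite one is thickened by the noise until it covers everything.

\subsection{Bootstrap percolation}
Let $k\ge2$ and let $a_1,\dots,a_k\in\Z^d$ be distinct vectors, any $k-1$ of which are linearly independent. We call
\[\cU:=\{\{a_j,a_l\}\colon 1\le j<l\le k\}\]
a \emph{simplex update family}. Starting from a set $X\subset\Z^d$ of sites in state $0$, at each step we add to the current set all sites $i$ such that at least two of $i+a_1,\dots,i+a_k$ belong to it. The union of these sets is the \emph{closure} $[X]$. Let $X_p$ contain each site independently with probability $p$, let $o$ be the origin and set
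\[\theta(p):=\P(o\notin[X_p]),\qquad \pc:=\inf\{p\in[0,1]\colon\theta(p)=0\}.\]
By ergodicity, $[X_p]\neq\Z^d$ a.s.\ when $p<\pc$.

The vectors $(1,0),(0,1)$ give oriented site percolation. The vectors $(1,0)$, $(0,1)$, $(-1,-1)$ give \emph{directed triangular bootstrap percolation} (DTBP), the test case introduced in \cite{BBPS}. The vectors $(0,0,-1),(1,0,-1),(0,1,-1)$ give the space-time picture of the NEC rule. The last two are the examples studied in \cite{HS}. We refer to \cite{BBPS,H21} for questions on the phase transition of such models.

\begin{thm}\label{T:bootstrap}
For every simplex update family, $\theta$ is continuous on $[0,\pc]$.
\end{thm}

Thus, $\pc$ is the only point at which $\theta$ can be discontinuous. We make no claim about whether it jumps there.

\subsection{Perturbed cellular automata}
Fix $d\ge1$, let $\Omega:=\{0,1\}^{\Z^d}$ and define $\varphi\colon\Omega\to\{0,1\}$ by
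\begin{equation}\label{eq:rule}
\varphi(x)=1\quad\Longleftrightarrow\quad x(o)+x(e_1)+\dots+x(e_d)\ge d.
\end{equation}
This is Stavskaya's rule for $d=1$ and the NEC rule for $d=2$. Each space-time point is an \emph{error} with probability $p$, independently of the others and of the initial state $x_0$. We set $x_t(i)=0$ if $(i,t)$ is an error and $x_t(i)=\varphi(x_{t-1}(\cdot+i))$ otherwise.

Let $\bar x_t$ be the process with the same errors started from all $1$-s. Then $x_t\le\bar x_t$ and the law of $\bar x_t$ decreases to the \emph{upper invariant law} $\bar\nu_p$. This law is obtained by taking the closure of the errors in all of space-time, for the simplex family with vectors $(o,-1),(e_1,-1),\dots,(e_d,-1)$. Hence, $\bar\nu_p$ is ergodic under translations and its density of $1$-s is the corresponding $\theta(p)$. We write $\zero$ for the all-$0$ state and call a law on $\Omega$ \emph{homogeneous} if it is translation invariant.

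Our main result says that at late times the process locally either vanishes or coincides with the one started from all $1$-s.

\begin{thm}\label{T:main}
For every $d\ge1$, every $p\in(0,1]$ and every finite $\Lambda\subset\Z^d$,
\[\lim_{t\to\infty}\P\left(x_t=0\text{ on }\Lambda\ \text{ or }\ x_t=\bar x_t\text{ on }\Lambda\right)=1,\]
uniformly over all homogeneous laws of $x_0$.
\end{thm}

\begin{cor}\label{C:main}
Let $d\ge 1$ and $p\in(0,1]$.
\begin{enumerate}
\item The homogeneous invariant laws are exactly $\alpha\delta_\zero+(1-\alpha)\bar\nu_p$ for $\alpha\in[0,1]$. If the law of $x_0$ is homogeneous, then every limit point of the law of $x_t$ has this form.
\item Let $q\ge p$ satisfy $\theta(q)>0$. If the law of $x_0$ stochastically dominates $\bar\nu_q$, then the law of $x_t$ converges to $\bar\nu_p$. This applies to every product law whose density of $1$-s is at least $1-q$.
\end{enumerate}
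\end{cor}

\begin{rem}
Homogeneity cannot be dropped. For $d=2$, take a sample of $\bar\nu_p$ and erase its $1$-s outside a quadrant $\{i\colon i_1>b_1,\,i_2>b_2\}$, where $b_1,b_2\in\Z\cup\{-\infty\}$. The resulting law is invariant. We expect that these laws and $\delta_\zero$ are the only extremal ones, but we have not proved it. Our argument also does not cover errors of both signs, which can split clusters.
\end{rem}

\begin{rem}\label{R:random}
Suppose that each space-time point of $\Z^2\times\Z$ independently applies the NEC rule or its North-West, South-West or South-East version, with probabilities $r_1,r_2,r_3,r_4$ respectively. It is conjectured in \cite{SST} that the all-$1$ state is stable under errors if and only if $(r_1,r_2)\ne(r_3,r_4)$. We prove the `if' part in the appendix, which is independent of the rest of the paper. We do not prove the converse.
\end{rem}

\section{Preliminaries}
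We represent both models in $\Z^k$. For $z\in\Z^k$ let $h(z):=z_1+\dots+z_k$, and call $H_t:=\{z\colon h(z)=t\}$ a \emph{layer}. The \emph{parents} of $z$ are the sites $z-e_j$ and its \emph{children} are the sites $z+e_j$. A set $I\subset\Z^k$ is \emph{closed} if it contains every site with at least two parents in $I$. Distances and balls refer to the supremum norm.

For bootstrap percolation let $\pi(z):=-\sum_jz_ja_j$. The cosets of the image of $\pi$ evolve separately, so we may assume that $\pi$ maps onto $\Z^d$. Since $\pi(z-e_j)=\pi(z)+a_j$, the set $\pi^{-1}([X])$ is closed.

For the automaton let $k:=d+1$ and identify $\Z^k$ with space-time by the bijection $\pi(z):=(-(z_1,\dots,z_d),h(z))$. Then $H_t$ is space at time $t$ and translations in space are translations by $H_0$. By Eq.~\eqref{eq:rule}, a site is in state $0$ if and only if it is an error or at least two of its parents are in state $0$.

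In either case $\ker\pi$ has rank at most one and its nonzero elements have no vanishing coordinate. We may therefore fix an integer $L\ge1$, equal to $1$ if $\pi$ is injective, such that
\begin{equation}\label{eq:L}
\|v\|_1<L|v_j|\qquad\text{for all }v\in\ker\pi\setminus\{o\}\text{ and }j\in\{1,\dots,k\}.
\end{equation}

Two distinct sites are \emph{adjacent} if their difference has the form $\pm e_j$ or $e_j-e_l$. The parents of a site are pairwise adjacent, and so are its children. The coordinatewise maximum of $u$ and $v$ is denoted by $u\vee v$ and that of a finite set $K$ by $\bigvee K$. If $u,v$ are adjacent and lie in the same layer, then $u\vee v$ is a child of both. A path is \emph{increasing} if its steps belong to $\{e_1,\dots,e_k\}$.

\begin{lem}[Sliding a path]\label{L:slide}
Let $I$ be closed and let $u_0,\dots,u_n$ be an increasing path in $I$ with no step $e_j$. If $u_0+e_j\in I$, then $u_r+e_j\in I$ for all $r\le n$.
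\end{lem}
\begin{proof}
The site $u_{r+1}+e_j$ has the distinct parents $u_{r+1}$ and $u_r+e_j$, so the claim follows by induction.
\end{proof}

The next lemma plays the role that rectangles play in \cite{AL}. For $k=3$ and a set within one layer, it is a form of Schensted's majority reduction for the game of Y (see \cite{KP}).

\begin{lem}[Maxima of connected sets]\label{L:join}
Let $I$ be closed and let $K\subset I$ be finite, nonempty and connected. Then $I$ contains an increasing path from each site of $K$ to $\bigvee K$.
\end{lem}
\begin{proof}
Write $u\to v$ if $I$ contains an increasing path from $u$ to $v$. We first claim that
\begin{equation}\label{eq:confluence}
u\to v\text{ and }u+e_j\in I\quad\Longrightarrow\quad u+e_j\to v'\text{ and }v\to v',
\end{equation}
where $v':=v\vee(u+e_j)$. If the path from $u$ to $v$ has no step $e_j$, then $v'=v+e_j$ and Lemma~\ref{L:slide} gives the claim. Otherwise, $v'=v$. We then slide the part of the path preceding its first step $e_j$, and the translate ends on the original path.

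We now use induction on $|K|$, the case $|K|=1$ being trivial. Write $K=K'\cup\{z\}$ with $K'$ connected and $z\notin K'$ adjacent to some $u\in K'$. If $z$ is a parent of $u$, then $z\to u\to\bigvee K'=\bigvee K$. Otherwise, $z\vee u=u+e_j$ for some $j$. This site is either $z$ or a child of both $z$ and $u$, so it lies in $I$ and $z\to u+e_j$. It remains to apply Eq.~\eqref{eq:confluence} with $v=\bigvee K'$, for which $v'=\bigvee K$.
\end{proof}

A \emph{cluster} of a closed set $I$ is a connected component of $I\cap H_t$ for some $t$. Clusters thus lie in a single layer. For a cluster $C$ let $F(C)\subset I$ be the set of sites with at least two parents in $C$. For the NEC rule the following fact is due to G\'acs \cite{Gacs}, and it was used in \cite{BFMM} to study the noiseless dynamics.

\begin{lem}[No splitting]\label{L:nosplit}
If $|C|\ge2$, then $F(C)$ is connected and contains a child of every site of $C$.
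\end{lem}
\begin{proof}
The set $F(C)$ consists of the sites $u\vee v$ for adjacent $u,v\in C$. Each site of $C$ belongs to such a pair. Two pairs sharing a site $u$ yield children of $u$, which are equal or adjacent. Since $C$ is connected, so is $F(C)$.
\end{proof}

\begin{defi}[Ancient cluster]
The \emph{successor} of a cluster $C$ with $|C|\ge2$ is the cluster $C^+$ containing $F(C)$, and $C$ is a \emph{predecessor} of $C^+$. Singletons have no successor. A cluster $C$ is \emph{ancient} if there are clusters $C=C_0,C_{-1},C_{-2},\dots$ with $C_{n-1}^+=C_n$ for all $n\le0$. The \emph{root} of a finite cluster is its lexicographically smallest site.
\end{defi}

By Lemma~\ref{L:nosplit}, a finite cluster has finitely many predecessors, and they are all finite. Note also that if a site has at least two parents in $I$, then these parents lie in a single cluster, whose successor contains the site.

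\section{Thickening}
The \emph{span} of a finite nonempty set $K\subset H_t$ is $h(\bigvee K)-t$. Adding an adjacent site of $H_t$ increases the span by at most one, and sets of bounded span have bounded size. Hence, for every $s\ge0$, each site of an infinite cluster belongs to a finite connected subset of it with span $s$.

A connected set need not generate anything thicker than a surface by itself. We show that an arbitrarily small amount of noise makes it generate a solid cube, whose side is proportional to the span.

\begin{lem}[Thickening]\label{L:thick}
Let $K\subset H_t$ be finite and connected with span $s$, and set $m:=\bigvee K$. Let $Y$ be the preimage under $\pi$ of an i.i.d.\ random set of density $\eps>0$. With probability at least $1-ke^{-\eps s/(8L)}$, every closed set containing $K$ and $Y\cap\{h>t\}$ contains all sites of
\[m+[0,\eps s/(2L)]^k.\]
\end{lem}
\begin{proof}
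Fix $j$ and choose $u_0\in K$ whose $j$-th coordinate is $m_j$. By Lemma~\ref{L:join}, the smallest closed set containing $K$ contains an increasing path $u_0,\dots,u_s=m$. This path is deterministic and has no step $e_j$. Let $N:=\lfloor s/L\rfloor+1$ and $g_0:=0$. For $0\le n<N$ define
\[y_n:=u_{nL}+(g_n+1)e_j,\qquad g_{n+1}:=\begin{cases}g_n+1&\text{if }y_n\in Y,\\ g_n&\text{otherwise.}\end{cases}\]
All the $y_n$ lie in $\{h>t\}$. For $n<n'$ the vector $v:=y_{n'}-y_n$ satisfies $0\le v_j\le n'-n$ and $\|v\|_1\ge(n'-n)L$, so $v\notin\ker\pi$ by Eq.~\eqref{eq:L}. Each step therefore examines a new Bernoulli variable, and $g_N$ is binomial with parameters $N\ge s/L$ and $\eps$. By Chernoff's bound, $g_N\ge\eps s/(2L)$ with probability at least $1-e^{-\eps s/(8L)}$.

Let $I$ be a closed set as in the statement. By induction on $n$, the path $(u_r+g_ne_j)_{r=nL}^s$ lies in $I$ for $n<N$. Indeed, if $y_n\in Y$, then Lemma~\ref{L:slide} shows that its translate by $e_j$ lies in $I$ as well. In particular, $m+ge_j\in I$ for all $0\le g\le g_N$.

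Suppose that the bound on $g_N$ holds for every $j$, and let $w$ be a site of $[0,\eps s/(2L)]^k$. The set $\bigcup_j\{m+ge_j\colon0\le g\le w_j\}\subset I$ is connected and its coordinatewise maximum is $m+w$. Hence, $m+w\in I$ by Lemma~\ref{L:join}.
\end{proof}

Stationary sets other than the whole lattice cannot contain such large cubes near the origin.

\begin{lem}[No macroscopic balls]\label{L:balls}
Let $\Gamma$ be $\Z^k$ or $H_0$, and let $B_r$ be the ball of radius $r$ around $o$ in $\Gamma$. Let $S$ be a random subset of $\Gamma$ with translation invariant law, and let $c\in(0,1)$. Then
\[\lim_{n\to\infty}\P\left(S\neq\Gamma\text{ and }w+B_{cn}\subset S\text{ for some }w\in B_n\right)=0.\]
\end{lem}
\begin{proof}
On this event at least $|B_{cn/2}|$ sites $w'\in B_{2n}$ satisfy $w'+B_{cn/2}\subset S$. By invariance its probability is at most
\[\frac{|B_{2n}|}{|B_{cn/2}|}\,\P\left(S\ne\Gamma,\ B_{cn/2}\subset S\right).\]
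The ratio is bounded and the last event decreases to the empty one.
\end{proof}

\begin{cor}[Finite clusters]\label{C:finite}
For a simplex update family and $p<\pc$, a.s.\ all clusters of $\pi^{-1}([X_p])$ are finite.
\end{cor}
\begin{proof}
Take $p'\in(p,\pc)$ and realise $X_{p'}$ as the union of $X_p$ and an independent set of density $\eps:=(p'-p)/(1-p)$. Let $\mathcal E$ be the event that $o$ lies in an infinite cluster of $\pi^{-1}([X_p])$. On $\mathcal E$ choose, as a function of $X_p$, a connected subset $K\ni o$ of this cluster with span $s$. Then $\bigvee K\in[0,s]^k$. By Lemma~\ref{L:thick}, with probability at least $\P(\mathcal E)-ke^{-\eps s/(8L)}$ the set $S:=\pi^{-1}([X_{p'}])$ contains a cube of side $\lfloor\eps s/(2L)\rfloor$ inside $[0,2s]^k$. Since $S\ne\Z^k$ a.s., letting $s\to\infty$ and using Lemma~\ref{L:balls} gives $\P(\mathcal E)=0$.
\end{proof}

\section{Counting ancient clusters}
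We next exploit the fact that finite ancient clusters can disappear, but cannot be created. This is in the spirit of Liggett's count of intervals for attractive nearest-neighbour systems on $\Z$ \cite[Chapter III]{Liggett}. We merge clusters by local modifications, as in \cite{BK}. We use the mass transport principle on a lattice (see \cite[Chapter 8]{LP}): under a translation invariant random rule, the expected mass sent by a site equals the expected mass it receives.

Let $I$ be a random closed set whose law is invariant under translations by $H_0$. Call a finite ancient cluster \emph{redundant} if it has no successor, if its successor is infinite, or if it shares its successor with a finite ancient cluster whose root is smaller. Let $\rho_t$ be the probability that a given site of $H_t$ is the root of a finite ancient cluster. Let $\delta_t$ be the probability that it is the root of a redundant one.

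\begin{lem}[Balance]\label{L:balance}
For all $t\in\Z$ we have $\rho_{t+1}=\rho_t-\delta_t$.
\end{lem}
\begin{proof}
The successor of an ancient cluster is ancient. A finite ancient cluster has a finite nonzero number of ancient predecessors. They are all finite and exactly one of them is not redundant. Hence, taking successors is a bijection from the non-redundant finite ancient clusters of $H_t$ to the finite ancient clusters of $H_{t+1}$. It commutes with translations, so mass transport between roots gives the result.
\end{proof}

For the automaton we apply this to the following objects. A \emph{homogeneous history} is a pair $(I,Y)$ of random subsets of $\Z^k$ such that
\begin{enumerate}
\item $I$ is closed and contains $Y$,
\item the law of $(I,Y)$ is invariant under translations by $H_0$,
\item for every $t\in\Z$, the set $Y\cap\{h>t\}$ is i.i.d.\ with density $p$ and is independent of $I\cap\{h\le t\}$.
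\end{enumerate}
No stationarity in time is assumed.

\begin{prop}[Ancient clusters are infinite]\label{P:infinite}
If $p>0$, then in any homogeneous history a.s.\ every ancient cluster of $I$ is infinite.
\end{prop}
\begin{proof}
Let $B$ be a ball in $H_t$ centred at a site of $H_t$, and let $b:=|B|$. The set $B$ is connected: from any site other than the centre one can move to an adjacent site of $B$ at smaller $\ell^1$ distance from the centre. Since adjacent sites of $B$ share a child, the set $B'$ of children of sites of $B$ is connected too. Moreover, $|B'|\le kb$.

Let $N$ be the number of roots of finite ancient clusters in $B$. It is determined by $I\cap\{h\le t\}$, and $b\rho_t=\E[N]\le1+b\,\P(N\ge2)$. Suppose that $N\ge2$ and $B'\subset Y$, and consider two of the clusters counted by $N$. If one is a singleton, it is redundant. Otherwise, by Lemma~\ref{L:nosplit}, both successors meet the connected set $B'\subset I$. They are then equal, so again one of the two clusters is redundant. Therefore,
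\begin{equation}\label{eq:loss}
b\,\delta_t\ge p^{kb}\,\P(N\ge2)\ge p^{kb}\,\frac{b\rho_t-1}{b}.
\end{equation}

Assume that $\rho_{t_0}>0$ for some $t_0$, and fix the radius of $B$ so that $b\rho_{t_0}\ge2$. By Lemma~\ref{L:balance}, $\rho_t\ge\rho_{t_0}$ for all $t\le t_0$. For these $t$, Eq.~\eqref{eq:loss} gives $\delta_t\ge p^{kb}/b^2$. Thus, $\rho_t\to\infty$ as $t\to-\infty$, which is impossible for a probability.
\end{proof}

In bootstrap percolation finite ancient clusters may exist when $\pi$ is not injective, since a finite subset of $\Z^d$ then lifts to an infinite periodic set. We show that this is the only way they arise.

Fix a simplex update family and $p<\pc$, and let $I:=\pi^{-1}([X_p])$. All clusters are finite by Corollary~\ref{C:finite}. The law of $I$ is invariant under all of $\Z^k$, so $\rho_t$ is constant and, by Lemma~\ref{L:balance}, a.s.\ no cluster is redundant. Consequently, each ancient cluster has a successor and exactly one ancient predecessor. The ancient clusters are thus partitioned into \emph{lineages} $(C_t)_{t\in\Z}$ with $C_t\subset H_t$ and $C_{t+1}=C_t^+$.

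Suppose that the roots of $C_t$ and $C_{t'}$ have the same image under $\pi$ for some $t<t'$. Their difference $v$ lies in $\ker\pi$, so $I+v=I$, and hence $C_{n+t'-t}=C_n+v$ for all $n\in\Z$. We call such a lineage \emph{periodic}.

\begin{prop}[Lineages are periodic]\label{P:periodic}
For a simplex update family and $p<\pc$, a.s.\ every lineage of $I$ is periodic.
\end{prop}
\begin{proof}
Take $p'\in(p,\pc)$, write $X_{p'}=X_p\cup W$ with $W$ an independent i.i.d.\ set of positive density, and set $I':=\pi^{-1}([X_{p'}])$. The discussion above also applies to $I'$. Since $C\subset C'$ implies $F(C)\subset F(C')$, each lineage of $I$ is contained in a lineage of $I'$. Distinct lineages of $I$ are disjoint in every layer and the clusters of $I'$ are finite. Hence, each lineage of $I'$ contains only finitely many lineages of $I$.

Call an ancient cluster of $I$ \emph{$(M,R)$-crowded} if the ball of radius $R$ around its root, taken in its layer, contains at least $M$ roots of ancient clusters of $I$. By mass transport the following hold a.s.\ for all integers $M,R$.
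\begin{enumerate}
\item A layer containing an ancient cluster contains infinitely many. Otherwise, all sites of the layer could send unit mass to the smallest root of an ancient cluster in it.
\item A lineage containing an $(M,R)$-crowded cluster contains infinitely many. Otherwise, all its roots could send unit mass to the root of the lowest such cluster.
\end{enumerate}

Condition on $X_p$, and suppose that $I$ has a non-periodic lineage $\mathcal L$. Fix $M$. By (i) and (ii), for some $R$ the lineage $\mathcal L$ has infinitely many $(M,R)$-crowded clusters. Their roots have distinct images under $\pi$, so infinitely many of the corresponding balls have pairwise disjoint images. These images have bounded size, so a.s.\ one of them is contained in $W$. The corresponding ball is a connected subset of $I'$, which meets $\mathcal L$ and at least $M$ lineages of $I$ in total. Thus, the lineage of $I'$ containing $\mathcal L$ contains at least $M$ lineages of $I$. As $M$ is arbitrary, this is a contradiction.
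\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{T:bootstrap}]
The function $\theta$ is non-increasing and is a decreasing limit of polynomials, so it is left-continuous. It remains to prove right-continuity at each $p_0<\pc$. Let $X_q:=\{i\colon U_i\le q\}$ with $(U_i)$ i.i.d.\ uniform on $[0,1]$. It suffices to show that a.s., if $o\in[X_q]$ for all $q>p_0$, then $o\in[X_{p_0}]$.

Fix $p\in(p_0,\pc)$ and let $I:=\pi^{-1}([X_p])$. For a cluster $C$ of $I$, let $T(C)$ be the union of $C$ and all its iterated predecessors. We claim that $\pi(T(C))$ is finite. If $C$ is not ancient, then $T(C)$ is finite by Corollary~\ref{C:finite} and K\H{o}nig's lemma. Otherwise, $C=C_t$ belongs to a lineage and $T(C)=\bigcup_{n\le t}T_n$, where $T_n$ is the union of $C_n$ and the sets $T(D)$ over the non-ancient predecessors $D$ of $C_n$. Each $T_n$ is finite. By Proposition~\ref{P:periodic}, the sequence $\pi(T_n)$ is periodic, which proves the claim.

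Assume that $o\in[X_q]$ for all $q>p_0$. Let $C$ be the cluster of $I$ containing the origin of $\Z^k$, and set $Q:=\pi(T(C))$. If $z\in T(C)$ has at least two parents in $I$, then they belong to $T(C)$. Therefore, for $q\le p$, induction on the step at which a site joins $[X_q]$ gives
\[[X_q]\cap Q\subset[X_q\cap Q].\]
Since $Q$ is finite, $X_q\cap Q=X_{p_0}\cap Q$ for all $q>p_0$ close enough to $p_0$. Hence, $o\in[X_{p_0}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that the statement fails. Then there are $i,i'\in\Lambda$, $\eta>0$, times $t_n\to\infty$ and homogeneous initial laws $\mu_n$ under which
\[\P\left(x_{t_n}(i)=0,\ \bar x_{t_n}(i)=1,\ x_{t_n}(i')=1\right)\ge\eta.\]
By homogeneity we may take $i=o$. Shift time by $-t_n$ and consider three subsets of $\Z^k$: the zeros of $x$, the zeros of $\bar x$ and the errors. By compactness, along a subsequence they converge jointly in law to some $(I,\bar I,Y)$.

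The update rule, the spatial invariance and the independence of future errors from the past can all be tested on cylinder events, so they pass to the limit. Thus, $(I,Y)$ is a homogeneous history and $\bar I\subset I$. Moreover, for $J\in\{I,\bar I\}$, a site lies in $J$ if and only if it lies in $Y$ or has at least two parents in $J$. Finally, the event
\[\mathcal E:=\left\{o\in I\setminus\bar I\text{ and }H_0\not\subset I\right\}\]
has probability at least $\eta$. We show that its probability is $0$.

A site $z\in I\setminus\bar I$ is not in $Y$, has at least two parents in $I$ and has at most one in $\bar I$. It therefore has a parent in $I\setminus\bar I$ whose cluster in $I$ is a predecessor of that of $z$. Iterating, on $\mathcal E$ we find sites $o=w_0,w_1,\dots$, each a parent of the previous one, whose clusters are all ancient. By Proposition~\ref{P:infinite} these clusters are infinite. Hence, for every $T\ge1$, the event $\mathcal E$ is a.s.\ contained in
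\[\mathcal A_T:=\left\{\text{an infinite cluster of $I$ in $H_{-T}$ has a site within distance $T$ of $o$}\right\}.\]

Let $s$ be large, $\ell:=\lfloor ps/4\rfloor$ and $T:=s+k\ell$. On $\mathcal A_T$ choose, as a function of $I\cap H_{-T}$, a connected set $K\subset I\cap H_{-T}$ of span $s$ with a site within distance $T$ of $o$. Then $m:=\bigvee K$ satisfies $h(m)=-k\ell$ and $\|m\|_\infty\le T+s$. The errors above $H_{-T}$ are independent of $K$, and here $L=1$. By Lemma~\ref{L:thick}, outside an event of probability at most $ke^{-ps/8}$, on $\mathcal A_T$ the set $I$ contains all sites of $m+[0,2\ell]^k$.

The centre of this cube lies in $H_0$, within distance $3T$ of $o$. So, with probability at least $\P(\mathcal E)-ke^{-ps/8}$, the set $I\cap H_0$ differs from $H_0$ and contains a ball of $H_0$ of radius $\ell$, centred within distance $3T$ of $o$. The ratio $\ell/T$ has a positive limit as $s\to\infty$, so Lemma~\ref{L:balls} gives $\P(\mathcal E)=0$.
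\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Let the law of $x_0$ be homogeneous and let $\nu$ be a limit point of the law of $x_t$. Along a subsequence, $(x_t,\bar x_t)$ converges in law to a pair $(y,\bar y)$ with marginals $\nu$ and $\bar\nu_p$. Applying Theorem~\ref{T:main} to an increasing sequence of boxes, we get $y\in\{\zero,\bar y\}$ a.s. Hence, the restriction of $\nu$ to $\Omega\setminus\{\zero\}$ is a translation invariant measure which is absolutely continuous with respect to $\bar\nu_p$. By ergodicity it is a multiple of $\bar\nu_p$. Since $\delta_\zero$ and $\bar\nu_p$ are invariant, this proves (i).

For (ii), by monotonicity it suffices to start from $\bar\nu_q$. As $p\le q$, the law of $x_t$ then dominates $\bar\nu_q$ for all $t$. By ergodicity $\bar\nu_q(\{\zero\})=0$, so no limit point charges $\zero$, and (i) gives the convergence. Lastly, the product law of density $1-q$ is the law of $\bar x_1$ at noise $q$, so it dominates $\bar\nu_q$.
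\end{proof}

\appendix
\section{Majority voting in a random direction}
We consider the automaton of Remark~\ref{R:random}, started from all $1$-s. Errors again produce a $0$, independently with probability $p$.

\begin{thm}
If $(r_1,r_2)\ne(r_3,r_4)$, then $\lim_{p\to0}\inf_t\P(x_t(o)=1)=1$.
\end{thm}

We use a block comparison with a deterministic eroder, a strategy going back to Bramson and Gray \cite{BG} and Gray \cite{Gray} (see also \cite{CL}). It relies on Toom's theorem in the following form \cite{Toom,SST}. Consider finitely many finite subsets of $\Z^2$ whose convex hulls have empty intersection, and the rule which outputs $1$ exactly when one of these sets is entirely in state $1$. Then this rule satisfies the conclusion of the theorem.

\begin{proof}
By the symmetries of the square we may assume that $\kappa:=r_1-r_3>0$ and $r_2\ge r_4$. We first ignore errors. A site in state $1$ whose two horizontal neighbours are in state $1$ keeps its state, so a horizontal interval of $1$-s loses at most one site at each end per step.

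As long as the row above a given row is in state $1$, the zeros of the given row are contained in the process $\zeta_t\subset\Z$ obtained by also freezing the row below in state $0$. In this process a site $j$ belongs to $\zeta_{t+1}$ if
\[\{j,j+1\}\subset\zeta_t,\quad\{j-1,j\}\subset\zeta_t,\quad\{j-1,j\}\cap\zeta_t\neq\varnothing,\quad\{j,j+1\}\cap\zeta_t\neq\varnothing\]
under the rules with probabilities $r_1,r_2,r_3,r_4$ respectively. Set $Z_t(\lambda):=\sum_{j\in\zeta_t}e^{\lambda j}$. When it is finite, its expected increment given $\zeta_t$ is the sum, over the maximal intervals $[l,m]$ of $\zeta_t$, of
\begin{equation}\label{eq:drift}
(r_3e^\lambda-r_1)e^{\lambda m}+(r_4e^{-\lambda}-r_2)e^{\lambda l},
\end{equation}
where an infinite endpoint contributes $0$. Let $w:=\sum_{j=l}^me^{\lambda j}$.

For a small fixed $\lambda>0$, Eq.~\eqref{eq:drift} is at most $-\kappa e^{\lambda m}/2\le-\gamma w$, where $\gamma:=\kappa(1-e^{-\lambda})/2$. Hence, $\E[Z_t(\lambda)]\le e^{-\gamma t}Z_0(\lambda)$. Fix an integer $M\ge3$ with $\gamma M>3\lambda$.

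Next fix $\mu\in(0,1/(2M))$ with $e^\mu-1\le\kappa$. With $-\mu$ in place of $\lambda$, Eq.~\eqref{eq:drift} is at most
\[(e^\mu-1)\left(e^{-\mu l}-e^{-\mu m}\right)\le(e^\mu-1)(1-e^{-\mu})w\le2\mu^2w,\]
so $\E[Z_t(-\mu)]\le e^{2\mu^2t}Z_0(-\mu)$. For $T:=Mn$, Markov's inequality gives
\begin{equation}\label{eq:edges}
\P\left(\zeta_T\cap[0,n)\ne\varnothing\right)\le
\begin{cases}Ce^{(3\lambda-\gamma M)n}&\text{if }\zeta_0=(-\infty,3n),\\
Ce^{(2\mu^2M-\mu)n}&\text{if }\zeta_0=[2n,\infty),\end{cases}
\end{equation}
with $C$ independent of $n$. Both bounds vanish as $n\to\infty$.

The \emph{block} $(j,y)$ is the set $[jn,(j+1)n)\times\{y\}$, and it is \emph{clean} if it contains no $0$. Consider the sets of blocks
\begin{align*}
A_0&:=[-M,M]\times\{0\},\\
A_1&:=([-M,M]\times\{1\})\cup([3,M]\times\{0\}),\\
A_2&:=([-M,M]\times\{1\})\cup([-M,1]\times\{0\}).
\end{align*}
Their convex hulls have empty intersection, since $[3,M]\cap[-M,1]=\varnothing$. Say that the block $(0,0)$ \emph{fails} during the first $T$ steps in either of two cases. The first is that an error occurs in $[-T,T+n)\times\{0,1\}$ during these steps. The second is that one of the two events in Eq.~\eqref{eq:edges} occurs, with $\zeta$ driven by the rules of row $0$. Failures of other blocks and of later periods of length $T$ are defined by translation.

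If all blocks of some $A_j$ are clean at time $0$ and $(0,0)$ does not fail, then $(0,0)$ is clean at time $T$. For $A_0$ this holds because intervals of $1$-s shrink at speed at most one. For $A_1$ and $A_2$ the same fact keeps row $1$ in state $1$ above all sites of row $0$ that can affect the block through row $0$, so the comparison with $\zeta$ applies.

The failure events have a range of dependence which, counted in blocks, does not depend on $n$. Their probability is arbitrarily small if we take $n$ large and then $p$ small. By \cite{LSS}, they are then dominated by i.i.d.\ errors of arbitrarily small density. The sets $A_0,A_1,A_2$ do not depend on $n$, so Toom's theorem completes the proof.
\end{proof}

\end{document}
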